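\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\lc}{\underline{c}}
\newcommand{\lP}{\underline{P}}
\newcommand{\uP}{\overline{P}}
\newcommand{\lM}{\underline{M}}
\newcommand{\uM}{\overline{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dt}{\,\mathrm{d}t}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{Step #1.}}

\title{Crowdsearch: When Does a Larger Crowd Help?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent In crowdsearch, agents with private costs decide whether to compete for a prize by looking for an object. Gersbach, Mamageishvili, and Pitsuwan gave sufficient conditions for the probability of success in the symmetric equilibrium to rise, or to fall, in all large crowds. We give necessary and sufficient conditions for this to happen at the natural rate and for every prize. They apply to integer crowd sizes and to every atomless cost distribution. We also characterize when the increase holds across all equilibria, symmetric or not. Costs arbitrarily close to zero do not ensure an eventual increase. Nevertheless, crowding out is always limited: every equilibrium with at least $m$ agents attains a fraction $1-1/m$ of the symmetric probability of success with $m$ agents, and this constant is optimal.
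\end{abstract}

\section{Introduction}\label{sec:intro}

Organizations often look for a valuable object by offering a prize to a crowd. A software vendor who runs a bug bounty program, for example, can invite a few researchers or open the program to everyone. Each invitation adds a possible finder, but it also makes the prize harder to win and so discourages those already invited.

\citet{gmp}, henceforth GMP, call this process \emph{crowdsearch}. In their model, $n$ agents draw private search costs from a distribution $F$ with density $f$ and lower endpoint $\lc$, and a searcher finds the object with probability $q$. Let $P_n$ be the probability of success in the symmetric equilibrium. GMP determine its limit $P_\infty$ and prove, in their Proposition~5, that
\begin{equation}\label{eq:gmp}
\begin{aligned}
\limsup_{c\downarrow\lc}cf(c)<2/q&\quad\Longrightarrow\quad P_n\text{ is eventually increasing},\\
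\liminf_{c\downarrow\lc}cf(c)>2/q&\quad\Longrightarrow\quad P_n\text{ is eventually decreasing}.
\end{aligned}
\end{equation}
These conditions are only sufficient, they come from differentiating in $n$, and they concern one equilibrium among possibly many. GMP also leave open whether $\lc=0$ forces an eventual increase. We address these points with four groups of results.

First, we turn \eqref{eq:gmp} into two equivalences (Proposition~\ref{prop:main}). The density has to be replaced by its average over a window of length $\eps c^2F(c)^2$. The resulting inequalities hold for all $\eps>0$ if and only if, for every prize, $P_n$ eventually increases (or decreases) at the natural rate, which is $n^{-2}$ when $\lc>0$. No density is required. A second criterion covers borderline cases with $cf(c)\to2/q$ (Proposition~\ref{prop:H}).

Second, we answer the question about $\lc=0$ in the negative. A set $S$ of crowd sizes can be the set on which one more agent helps if and only if $\sum_{n\in S}1/n=\infty$ (Proposition~\ref{prop:zero}).

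Third, we drop symmetry. The worst equilibrium always has the limit $P_\infty$, and it inherits the increasing half of \eqref{eq:gmp}. We characterize when all equilibria do so (Proposition~\ref{prop:all}). The decreasing half can fail for the worst equilibrium (Proposition~\ref{prop:dec}).

Fourth, we bound the loss from a larger crowd without any condition on the lower tail. The sequence $(1-1/n)P_n$ is always increasing, and it is a lower bound for every equilibrium (Proposition~\ref{prop:finite}). In the limit, the best equilibrium achieves at least $79.68\%$ of what any finite crowd achieves in any equilibrium (Proposition~\ref{prop:best}). These bounds are sharp.

Section~\ref{sec:lit} discusses earlier work and Section~\ref{sec:model} recalls the game. Sections~\ref{sec:finite} and~\ref{sec:large} state the results, and Section~\ref{sec:concl} closes. Proofs are in the appendix.

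\section{Literature}\label{sec:lit}

The model, the symmetric equilibrium, the limit $P_\infty$, and the constant $2/q$ are due to GMP, who build on the simple contests of \citet{gk}. An earlier version of their paper \citep{gmp0} gives sufficient conditions for uniqueness and shows that asymmetric equilibria can occur. \citet{gpb} add artificial bugs to the model. They also record, for heterogeneous agents, the accounting identity from which our Lemma~\ref{lem:id} follows. Our Proposition~\ref{prop:H}(i) is an integrated form of Lemma~1 of GMP.

The number of potential participants is a classical topic in auctions with entry \citep{ls,mw} and in collective action. \citet{np} obtain monotonicity in group size for a contribution game with a common cost. With private costs, the direction depends on the distribution. \citet{ty} and \citet{epw} study uniqueness in entry games with private information. We borrow from this literature the device of subtracting two agents' indifference conditions. Here it shows that thresholds are close enough to compare equilibria of different crowd sizes.

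Our proof of necessity adapts the Baire category argument used in the Croft--Kingman theorem on limits along arithmetic progressions \citep{kingman,bo}. The prize plays the role of the step of the progression.

\section{Model}\label{sec:model}

Each of $n\ge2$ agents privately observes a cost, drawn independently from $F$, and chooses whether to pay it and search. Searchers find the object independently with probability $q\in(0,1]$. One finder, chosen uniformly at random, receives the prize $V$.

We assume only that $F$ is continuous and that $\lc\equiv\inf\{c:F(c)>0\}\ge0$. A \emph{prize} is any $V>\lc/q$. We call $F$ \emph{regular} if it has a density that is continuous and positive on $(\lc,\infty)$. Regular distributions meet the assumptions of GMP for every prize.

If $k$ rivals find the object, a finder wins with probability $1/(k+1)=\int_0^1(1-t)^k\dt$. An agent searches when her cost is below her expected reward. Hence the Bayesian Nash equilibria correspond to the threshold vectors $(b_1,\dots,b_n)$ that satisfy
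\begin{equation}\label{eq:eqm}
b_i=qV\int_0^1\prod_{j\ne i}(1-x_jt)\dt,\qquad x_j\equiv qF(b_j).
\end{equation}
Thresholds may lie outside the support of $F$. The \emph{probability of success} is $P=1-\prod_j(1-x_j)$, which is positive because $qV>\lc$. The set of equilibria is compact. We write $\lP_n$ and $\uP_n$ for the smallest and largest values of $P$ on it.

The symmetric threshold $c_n$ is the unique solution of $c=qV\int_0^1(1-qF(c)t)^{n-1}\dt$. Its probability of success $P_n$ satisfies
\begin{equation}\label{eq:sym}
nc_nF(c_n)=VP_n.
\end{equation}
The defining equation makes sense for real $n\ge2$. It shows that $c_n$ exceeds $\lc$, is continuous in $(V,n)$, and is strictly decreasing in $n$. By \eqref{eq:sym}, $c_n\to\lc$, locally uniformly in $V$. Except in Proposition~\ref{prop:H}(i), $n$ is an integer.

\section{Equilibrium Analysis and Probability of Success}\label{sec:finite}

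It is convenient to measure success by the \emph{intensity} $\lambda\equiv-\ln(1-P)$, which is additive across agents. Define
\[
z(c)\equiv-\ln(1-qF(c)),\qquad
\zeta(s)\equiv\int_0^1e^{-st}\dt=\frac{1-e^{-s}}{s},\qquad
H(c)\equiv c\,\zeta(z(c)),
\]
with $\zeta(\infty)=0$. In the symmetric equilibrium, we write $z_n\equiv z(c_n)$ and $\lambda_n\equiv nz_n$.

\begin{lemma}\label{lem:id}
Every equilibrium with $P<1$ satisfies
\[
qV\zeta(\lambda)=\sum_i\frac{z(b_i)}{\lambda}H(b_i).
\]
The symmetric equilibrium always satisfies $qV\zeta(\lambda_n)=H(c_n)$.
\end{lemma}

The weights sum to one and $\zeta$ is decreasing. Thus $H$ acts as an effective cost of search, and success is higher when the average effective cost is lower. Letting $n\to\infty$ recovers the limit of GMP, namely $P_\infty=1-e^{-\lambda_\infty}$ with $qV\zeta(\lambda_\infty)=\lc$. Here $\lambda_\infty=\infty$ if $\lc=0$.

Our first result bounds the crowding-out effect at every crowd size.

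\begin{proposition}\label{prop:finite}
For all $F$, $q$, and $V$:
\begin{enumerate}
\item[(i)] $(1-1/n)P_n$ is strictly increasing in $n$.
\item[(ii)] $\lP_n\ge(1-1/n)P_n$. Hence $\lP_n\ge(1-1/m)P_m$ whenever $n\ge m\ge2$.
\end{enumerate}
The bounds are sharp. Over regular $F$, the infimum of $P_n/P_m$ is $(1-1/m)/(1-1/n)$ for $n>m$, and the infimum of $\lP_n/P_n$ is $1-1/n$.
\end{proposition}

A principal who opens a symmetric contest of $20$ agents to the public therefore loses at most $5\%$ of her probability of success, whichever equilibrium is then played. Part (i) also gives $P_n-P_{n+1}<P_n/n^2$.

The direction of the effect can be read from $H$.

\begin{proposition}\label{prop:H}
\leavevmode
\begin{enumerate}
\item[(i)] Fix a prize and let $n$ be real. Then $P_n$ is eventually strictly increasing (decreasing) if and only if $H$ is strictly increasing (decreasing) on some interval $(\lc,c_0)$.
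\item[(ii)] Let $c_0>\lc$. Then $P_{n+1}\ge P_n$ for all prizes and integers $n$ with $c_n<c_0$ if and only if $H$ is nondecreasing on $(\lc,c_0)$. The same holds with ``$\le$'' and ``nonincreasing.''
\end{enumerate}
\end{proposition}

For instance, let $F$ be uniform with $\lc f=2/q$, a case on which \eqref{eq:gmp} is silent. With $x=qF(c)$, we have the power series
\[
H(c)=\lc\Bigl(1+\frac x2\Bigr)\Bigl(1-\frac x2-\frac{x^2}{12}-\cdots\Bigr)=\lc\Bigl(1-\frac{x^2}3-\cdots\Bigr),
\]
so $P_n$ is eventually decreasing.

\section{Large Contests}\label{sec:large}

At a given prize, integer crowd sizes sample $H$ only at the points $c_n$. Monotonicity of $H$ is then no longer necessary, and the right condition must ignore fluctuations of $F$ between consecutive thresholds.

A \emph{selection} is a sequence $(p_n)$ in which $p_n$ is the probability of success in some equilibrium with $n$ agents. We call it \emph{firmly increasing} if there is $d>0$ such that
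\[
p_{n+1}-p_n>d\,(1-p_n)F(c_n)^2\qquad\text{for all large }n.
\]
It is \emph{firmly decreasing} if the same holds with $p_n-p_{n+1}$ on the left. When $\lc>0$ and $p_n=P_n$, the right-hand side is of order $n^{-2}$. By Proposition~\ref{prop:finite}, this is the largest order that a decline can have.

For $\eps>0$ and $c>\lc$, define the averaged density
\[
f_\eps(c)\equiv\frac{F(c)-F\bigl(c-\eps c^2F(c)^2\bigr)}{\eps c^2F(c)^2},
\]
and consider the conditions
\begin{align}
\limsup_{c\downarrow\lc}cf_\eps(c)&<2/q\quad\text{for every }\eps>0,\tag{I}\label{eq:I}\\
\liminf_{c\downarrow\lc}cf_\eps(c)&>2/q\quad\text{for every }\eps>0.\tag{D}\label{eq:D}
\end{align}
Our main result is the following.

\begin{proposition}\label{prop:main}
\leavevmode
\begin{enumerate}
\item[(i)] $P_n$ is firmly increasing for every prize if and only if \eqref{eq:I} holds.
\item[(ii)] $P_n$ is firmly decreasing for every prize if and only if \eqref{eq:D} holds.
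\item[(iii)] If $P_n$ is eventually nondecreasing for every prize, then \eqref{eq:I} holds with weak inequality. If it is eventually nonincreasing for every prize, then \eqref{eq:D} holds with weak inequality.
\end{enumerate}
\end{proposition}

The two hypotheses in \eqref{eq:gmp} imply \eqref{eq:I} and \eqref{eq:D}, respectively, by averaging.\footnote{The window has length $o(c)$. If it reaches below $\lc$, then $cf_\eps(c)=1/(\eps cF(c))$, which is large.} The next example shows that the upper and lower limits of $cf(c)$ cannot by themselves yield a characterization.

\begin{example}
Let $q=\lc=1$ and $f(1+s)=\frac32+\sin(s^{-p})$ for small $s>0$, where $p>0$. Then $cf(c)$ has lower limit $1/2$ and upper limit $5/2$, and the window has length of order $s^2$. If $p=2$, the sine integrates to $O(s^3)$ over the window. Hence $f_\eps\to3/2$, and $P_n$ is firmly increasing for every prize. If $p=1/2$, then $f$ varies by $O(s^{1/2})$ over the window. Hence $\limsup f_\eps=5/2$, and for some prize $P_n$ falls infinitely often.
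\end{example}

When $\lc=0$, we have $P_n\to1$, and one might expect every additional agent to help from some point on. The next result describes all the patterns of rises and falls that can occur.

\begin{proposition}\label{prop:zero}
Fix $q$, $V>0$, and $S\subseteq\{2,3,\dots\}$. The following are equivalent:
\begin{enumerate}
\item[(i)] Some regular $F$ with $\lc=0$ has $P_{n+1}>P_n$ for all $n\in S$ and $P_{n+1}<P_n$ for all $n\notin S$.
\item[(ii)] $\sum_{n\in S}1/n=\infty$.
\end{enumerate}
\end{proposition}

For example, one more agent may help exactly when $n$ is prime. Almost every invitation then does harm, although success is certain in the limit.

We now turn to all equilibria. The new possibility is that one agent deters all the others. A lone searcher has threshold $c=qV$ and leaves a newcomer the expected reward $c(1-qF(c)/2)$. Such deterrence is impossible at every prize exactly when
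\begin{equation}
c\bigl(1-qF(c)/2\bigr)>\lc\quad\text{for all }c>\lc.\tag{N}\label{eq:N}
\end{equation}
This condition turns out to control every asymmetric equilibrium.

\begin{proposition}\label{prop:all}
\leavevmode
\begin{enumerate}
\item[(i)] $\lP_n\to P_\infty$ for every prize. Moreover, $\uP_n\to P_\infty$ for every prize if and only if \eqref{eq:N} holds.
\item[(ii)] Every selection is firmly increasing for every prize if and only if \eqref{eq:I} and \eqref{eq:N} hold.
\item[(iii)] Under \eqref{eq:I} alone, $\lP_n$ is firmly increasing for every prize.
\end{enumerate}
\end{proposition}

Thus, under \eqref{eq:I} and \eqref{eq:N}, the worst equilibrium with $n+1$ agents eventually beats the best equilibrium with $n$ agents. Condition \eqref{eq:N} is automatic if $\lc=0$. Otherwise it does not follow from any property of the lower tail.

\begin{example}
Let $F(c)=(c-1)^2$ on $[1,2]$, $q=1$, and $V=2$. Then $cf(c)\to0$ as $c\downarrow1$, and $P_n$ eventually increases to $P_\infty\approx0.7968$. However, $(2,1,\dots,1)$ solves \eqref{eq:eqm}, so $\uP_n=1$ for all $n$.
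\end{example}

One might hope for a mirror image of Proposition~\ref{prop:all}(iii). It holds for large multiplicative changes in $n$, but not for single invitations.

\begin{proposition}\label{prop:dec}
\leavevmode
\begin{enumerate}
\item[(i)] Under \eqref{eq:D}, for every prize, $n(\lP_n-P_\infty)$ eventually lies between two positive constants.
\item[(ii)] For $q=1$, there are a regular $F$ with $\liminf_{c\downarrow\lc}cf(c)>2$ and a prize such that $\lP_{n+1}>\lP_n$ for infinitely many $n$.
\end{enumerate}
\end{proposition}

Finally, consider a principal who can coordinate the agents on her preferred equilibrium. Let $\rho=0.7968\ldots$ be the positive solution of $\rho=1-e^{-2\rho}$.

\begin{proposition}\label{prop:best}
For all $F$, $q$, $V$, and $m\ge2$, we have $\liminf_{n\to\infty}\uP_n\ge\rho\,\uP_m$. For each $m$, the constant $\rho$ is optimal, even among regular $F$.
\end{proposition}

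\section{Conclusion}\label{sec:concl}

Whether a large crowd should be enlarged further depends on the cost density averaged at the scale $(cF(c))^2$ and, once asymmetric equilibria are admitted, on whether one agent can deter the rest. The loss from inviting too many agents obeys sharp bounds that do not depend on the distribution.

One boundary case remains. Proposition~\ref{prop:main} does not determine the sign of increments that are of smaller order than the firm rate. Proposition~\ref{prop:H} determines it whenever $H$ is monotone near $\lc$, but we give no general criterion for such increments at integer crowd sizes.

\appendix

\section{Mathematical Preliminaries}

We collect three elementary facts.

\begin{fact}\label{fact:mu}
The function $\mu(s)\equiv-\zeta'(s)/\zeta(s)=1/s-1/(e^s-1)$ is positive and strictly decreasing, with $\mu(0)=1/2$ and $s\mu(s)\to1$ as $s\to\infty$.
\end{fact}

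\begin{proof}
$\mu(s)$ is the mean, and $-\mu'(s)$ the variance, of the density on $[0,1]$ proportional to $e^{-st}$. The limit follows from the formula.
\end{proof}

\begin{fact}\label{fact:ell}
For $t\in(0,1)$, the function $\ell_t(w)\equiv\ln(1-t+te^{-w})$ is strictly convex, and $\ell_t(w)>-tw$ for $w>0$. As $w\to0$, uniformly in $t$,
\[
\ell_t'(w)=-t\,(1+O(w)),\qquad \ell_t''(w)=t(1-t)(1+O(w)).
\]
The function $\phi_n(w)\equiv\int_0^1e^{(n-1)\ell_t(w)}\dt$ is strictly decreasing on $[0,\infty]$, equals $\zeta(nw)/\zeta(w)$ for finite $w$, and satisfies $c_n=qV\phi_n(z_n)$.
\end{fact}

\begin{proof}
We have $\ell_t'=-te^{-w}/(1-t+te^{-w})$ and $\ell_t''=t(1-t)e^{-w}/(1-t+te^{-w})^2$. For the last sentence, note that $e^{\ell_t(w)}=1-xt$ with $x=1-e^{-w}$, and integrate.
\end{proof}

\begin{fact}\label{fact:interp}
Let $(a_k,y_k)\in(\lc,\infty)\times(0,1)$ be a sequence that is strictly decreasing in both coordinates and is either finite or convergent to $(\lc,0)$. Then some regular $F$ with lower endpoint $\lc$ has $F(a_k)=y_k$ for all $k$.
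\end{fact}

\begin{proof}
The points $a_k$ cut $(\lc,\infty)$ into intervals. On each, choose a positive continuous density that has the required integral and takes the value $1$ at the points $a_k$.
\end{proof}

\section{Proofs}

Given an equilibrium, write $w_i\equiv z(b_i)$ and
\[
G(t)\equiv\prod_j(1-x_jt)=\exp\sum_j\ell_t(w_j).
\]
The products $G_{-i}$ and $G_{-ij}$ omit the indicated factors. Let $a$ be the largest threshold and $b$ the smallest. Then
\begin{equation}\label{eq:order}
a\bigl(1-qF(a)/2\bigr)\le qV\int_0^1G\dt\le b\le c_n\le a.
\end{equation}
The first inequality is Chebyshev's integral inequality for the nonincreasing functions $1-x_it$ and $G_{-i}$, where $b_i=a$. The second holds because $G\le G_{-j}$ for all $j$. If $a<c_n$, then $x_j\le qF(c_n)$ for all $j$, and \eqref{eq:eqm} gives $a\ge c_n$, a contradiction. The proof of $b\le c_n$ is the same.

\begin{proof}[Proof of Lemma~\ref{lem:id}]
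By \eqref{eq:eqm}, $\sum_ix_ib_i=-qV\int_0^1G'\dt=qVP$. Substitute $x_i=w_i\zeta(w_i)$ and $P=\lambda\zeta(\lambda)$. If $P_n=1$, both sides of the symmetric identity are zero.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:finite}]
We prove the two bounds and then their sharpness.

\step{1} For $\nu\in(0,1)$ and $p\in(0,1]$, let $A(\nu,p)\equiv\ln\frac{1-(1-p)^\nu}{\nu p}$. For $p<1$, put $\lambda=-\ln(1-p)$ and $w=\nu\lambda$, so that $A=\ln(\zeta(w)/\zeta(\lambda))$. By Fact~\ref{fact:ell}, $A(1/n,\cdot)$ is increasing and $A(1/n,P_n)=\ln(qV/c_n)$.

Along a curve on which $(1-\nu)p$ is constant, $\mathrm{d}\lambda/\mathrm{d}\nu=(e^\lambda-1)/(1-\nu)$. Therefore
\[
\frac{\mathrm{d}A}{\mathrm{d}\nu}
=\bigl(\mu(\lambda)-\nu\mu(w)\bigr)\frac{e^\lambda-1}{1-\nu}-\lambda\mu(w)
=\frac1{1-\nu}\left[\frac{e^\lambda\zeta(\lambda)}{e^w\zeta(w)}-1\right]-\lambda\mu(w).
\]
The logarithmic derivative of $e^s\zeta(s)$ is $1-\mu(s)\ge1/2$. Hence the bracket exceeds $(\lambda-w)/2=(1-\nu)\lambda/2$. Since $\mu(w)\le1/2$, we get $\mathrm{d}A/\mathrm{d}\nu>0$.

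Let $m<n$ and $R=(1-1/m)P_m$. Using $c_n<c_m$, and continuity of $A$ if $P_m=1$,
\[
A(1/n,P_n)>A(1/m,P_m)>A\bigl(1/n,R/(1-1/n)\bigr).
\]
Thus $(1-1/n)P_n>R$, which is (i).

\step{2} Take an equilibrium with $P<1$. Let agent $j$ have the smallest threshold, and let $\bar w$ be the mean of the $w_i$ with $i\ne j$. Jensen's inequality and \eqref{eq:order} give
\[
qV\phi_n(\bar w)\le qV\int_0^1G_{-j}\dt=b\le c_n=qV\phi_n(z_n).
\]
Hence $\bar w\ge z_n$ and $P\ge1-(1-P_n)^{1-1/n}\ge(1-1/n)P_n$. This proves (ii).

\step{3} For small $\delta>0$, define $\xi_m$ and $\xi_n$ by
\[
\int_0^1(1-\xi_mt)^{m-1}\dt=1-\delta,\qquad\int_0^1(1-\xi_nt)^{n-1}\dt=1-\delta-\delta^2.
\]
Then $\xi_k\sim2\delta/(k-1)$ for $k=m,n$. By Fact~\ref{fact:interp}, some regular $F$ has $qF=\xi_m$ at $qV(1-\delta)$ and $qF=\xi_n$ at $qV(1-\delta-\delta^2)$. These two points are then $c_m$ and $c_n$. So $P_k\sim2\delta/(1-1/k)$ as $\delta\to0$, which gives the first infimum.

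For the second, take a small $x>0$ and $x'=x-x^2$, and set
\[
\lc=qV\!\int_0^1(1-xt)^{n-1}\dt,\quad c'=qV\!\int_0^1(1-x't)^{n-1}\dt,\quad a=qV\!\int_0^1(1-xt)^{n-2}\dt.
\]
Then $\lc<c'<a\le qV$. Choose a regular $F$ with $qF(c')=x'$ and $qF(a)=x$. We have $c_n=c'$, so $P_n\sim nx$ as $x\to0$. The vector $(a,\dots,a,\lc)$ solves \eqref{eq:eqm} and has $P\sim(n-1)x$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:H}]
By Lemma~\ref{lem:id}, $P_n$ is a strictly decreasing function of $H(c_n)$. The map $n\mapsto c_n$ is a decreasing bijection from $[2,\infty)$ to $(\lc,c_2]$. This gives (i) and the ``if'' part of (ii).

For the converse, let $\lc<c'<c<c_0$ and let $k\ge2$ be an integer. Choose the prize $c/(q\phi_k(z(c)))$, so that $c_k=c$. The hypothesis gives $H(c_n)\le H(c)$ for all $n\ge k$. Moreover,
\[
c_{n+1}\ge qV\phi_{n+1}(z_n)=V\,\frac{1-(1-qF(c_n))^{n+1}}{(n+1)F(c_n)}\ge\frac n{n+1}\,c_n.
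\]
Hence some $c_n$ with $n\ge k$ lies in $[kc'/(k+1),c']$. Since $H$ is continuous and does not depend on the prize, letting $k\to\infty$ gives $H(c')\le H(c)$. The nonincreasing case is identical.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Let $D_n\equiv(\lambda_{n+1}-\lambda_n)/z_n^2$. We have $z_n\sim qF(c_n)\to0$ and
\[
P_{n+1}-P_n=(1-P_n)\bigl(1-e^{-(\lambda_{n+1}-\lambda_n)}\bigr).
\]
So firm increase means $\liminf D_n>0$, and firm decrease means $\limsup D_n<0$. Put
\[
M(c,\eps)\equiv\eps cf_\eps(c)=\frac{F(c)-F(c-\eps c^2F(c)^2)}{cF(c)^2},
\]
and let $\uM(\eps)$ and $\lM(\eps)$ be its upper and lower limits as $c\downarrow\lc$. All three are nondecreasing in $\eps$. Conditions \eqref{eq:I} and \eqref{eq:D} read $\uM(\eps)<2\eps/q$ and $\lM(\eps)>2\eps/q$.

For a prize $V$ and $|d|<1/2$, define
\[
\tau(V)\equiv\frac1{VP_\infty},\qquad
\sigma(V)\equiv\lim_{s\to\lambda_\infty}s\mu(s)\in(0,1],\qquad
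\eps_d(V)\equiv q\tau(V)\bigl(\tfrac12+d\sigma(V)\bigr).
\]
These are continuous in $V$. The product $VP_\infty$ equals $\lc\lambda_\infty/q$ if $\lc>0$ and $V$ if $\lc=0$. Hence $\tau=2\eps_0/q$ is a decreasing bijection from the set of prizes to $(0,\infty)$.

\step{1} Fix $d$, and consider any sequence of contests in which $n\to\infty$ and the prize $\tilde V$ tends to $V$. Along it, $c_n\to\lc$ and $\lambda_n\to\lambda_\infty$. We claim that there are $\tau'\to\tau(V)$ and $\eps'\to\eps_d(V)$ such that, eventually,
\begin{equation}\label{eq:sign}
\operatorname{sign}(D_n-d)=\operatorname{sign}\bigl(\tau'-M(c_n,\eps')\bigr).
\end{equation}
Set
\[
z'=\frac{\lambda_n+dz_n^2}{n+1},\qquad c'=q\tilde V\phi_{n+1}(z'),\qquad y'=\frac{1-e^{-z'}}q.
\]
Then $D_n-d$ has the sign of $z_{n+1}-z'$. If $z_{n+1}>z'$, then $c_{n+1}<c'$, so $z(c')\ge z_{n+1}>z'$. In the same way, $z_{n+1}<z'$ gives $z(c')<z'$, and equality gives equality. Thus $D_n-d$ has the sign of $F(c')-y'$. This is \eqref{eq:sign} if we define $\tau'$ and $\eps'$ by
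\[
F(c_n)-y'=\tau'c_nF(c_n)^2,\qquad c_n-c'=\eps'c_n^2F(c_n)^2.
\]
It remains to find their limits. By \eqref{eq:sym},
\begin{equation}\label{eq:scale}
z_n-z'=\frac{z_n-dz_n^2}{n+1}\sim\frac{z_n}n\sim q\tau c_nF(c_n)^2.
\end{equation}
Since $F(c_n)-y'\sim(z_n-z')/q$, we get $\tau'\to\tau$. Next, $z_n^2/\lambda_n=z_n/n$ yields
\begin{equation}\label{eq:shift}
\ln\frac{\zeta(\lambda_n)}{\zeta(\lambda_n+dz_n^2)}=\int_{\lambda_n}^{\lambda_n+dz_n^2}\mu(s)\,\mathrm{d}s=(d\sigma+o(1))\frac{z_n}n.
\end{equation}
Also $\ln(\zeta(z')/\zeta(z_n))=(\frac12+o(1))z_n/n$. The sum of these two logarithms is $\ln(c_n/c')$, so $\eps'\to\eps_d$.

\step{2} Let $J$ be an open interval of prizes, let $N$ be fixed, and let $V\in J$. We claim:
\begin{align}
D_n\ge d\text{ on }J\text{ for all }n\ge N&\ \Longrightarrow\ \uM(\eps)\le\tau(V)\text{ for }\eps<\eps_d(V),\label{eq:up}\\
D_n\le d\text{ on }J\text{ for all }n\ge N&\ \Longrightarrow\ \lM(\eps)\ge\tau(V)\text{ for }\eps>\eps_d(V).\label{eq:down}
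\end{align}
Any $c$ slightly above $\lc$ is the symmetric threshold for the crowd size and prize
\[
n(c)=\left\lceil\frac{VP_\infty}{cF(c)}\right\rceil,\qquad
\tilde V(c)=\frac{n(c)\,cF(c)}{1-e^{-n(c)z(c)}}.
\]
As $c\downarrow\lc$, we have $n(c)\to\infty$ and $n(c)z(c)\sim qVP_\infty/c\to\lambda_\infty$. Hence $\tilde V(c)\to V$. Both claims now follow from \eqref{eq:sign} and the monotonicity of $M$ in $\eps$.

\step{3} We show that $\lM$ is superadditive. We also show that $\uM$ is continuous and subadditive if $\uM(\eps)\le2\eps/q$ for all $\eps$.

Fix $\eps,\delta>0$ and let $\tilde c=c-\eps c^2F(c)^2$. Suppose $M(c,\eps)$ is bounded along a sequence $c\downarrow\lc$. Then $\tilde c\sim c$ and $F(\tilde c)=F(c)\bigl(1-M(c,\eps)cF(c)\bigr)\sim F(c)$. In particular, $\tilde c>\lc$ eventually. Splitting the window at $\tilde c$ gives
\[
M(c,\eps+\delta)=M(c,\eps)+(1+o(1))M(\tilde c,\tilde\delta),\qquad
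\tilde\delta=\delta\,\frac{c^2F(c)^2}{\tilde c^2F(\tilde c)^2},
\]
where $\tilde\delta\ge\delta$ and $\tilde\delta\to\delta$. If $\lM(\eps+\delta)$ is finite, apply this along a sequence that attains it. We obtain $\lM(\eps+\delta)\ge\lM(\eps)+\lM(\delta)$, which is trivial otherwise.

Under the stated bound on $\uM$, the same identity gives $\uM(\eps+\delta)\le\uM(\eps)+\uM(\delta')$ for all $\delta'>\delta$. So $\uM$ is Lipschitz with constant $2/q$, and letting $\delta'\downarrow\delta$ shows that it is subadditive.

\step{4} We prove sufficiency. Fix $V$. Under \eqref{eq:I}, $\uM$ is continuous and $\uM(\eps_0)<\tau$. Choose $\eps>\eps_0$ with $\uM(\eps)<\tau$, and then $d>0$ with $\eps_d<\eps$. By \eqref{eq:sign}, $D_n>d$ for large $n$.

Under \eqref{eq:D}, the function $\lM(\eps)-2\eps/q$ is positive and superadditive, hence nondecreasing. So some $\eps<\eps_0$ has $\lM(\eps)>2\eps_0/q=\tau$. Choose $d<0$ with $\eps_d>\eps$. By \eqref{eq:sign}, $D_n<d$ for large $n$.

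\step{5} We prove necessity. Suppose $P_n$ is firmly increasing for every prize, and take any nondegenerate compact interval of prizes. For large $n$, $D_n$ is finite and continuous on it. The interval is covered by the closed sets
\[
\{V:D_n\ge1/N\text{ for all }n\ge N\},\qquad N\text{ large}.
\]
By Baire's theorem, one of them contains an open interval $J$. For $V\in J$, choose $V'\in J$ above $V$ and so close to it that $\eps_0(V)<\eps_{1/N}(V')$. By \eqref{eq:up},
\[
\uM(\eps_0(V))\le\tau(V')<\tau(V)=2\eps_0(V)/q.
\]
Thus $\uM(\eps)<2\eps/q$ on a dense open set $U\subseteq(0,\infty)$. By monotonicity, the weak inequality holds everywhere, so $\uM$ is subadditive. Every $\eps>0$ is a sum of two elements of $U$, because $U$ meets $\eps-U$. This proves \eqref{eq:I}.

For firm decrease, use the sets on which $D_n\le-1/N$ for all $n\ge N$, and take $V'$ slightly below $V$. By \eqref{eq:down}, $\lM(\eps_0(V))\ge\tau(V')>\tau(V)$. Superadditivity extends the inequality from a dense open set to all $\eps$, which proves \eqref{eq:D}.

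For (iii), use the same covering with $d=0$. Let $V'\uparrow V$ in \eqref{eq:up}, or $V'\downarrow V$ in \eqref{eq:down}. This gives the weak inequality on a dense set of $\eps$, and monotonicity gives it everywhere.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:zero}]
Assume (i). Since $z_{n+1}\le z_n$, we have $\lambda_{n+1}/\lambda_n\le1+1/n$. For $n\notin S$, this ratio is below one. As $\lambda_n\to\infty$, (ii) follows.

Assume (ii). We construct numbers $\lambda_n$, and set $z_n=\lambda_n/n$ and $c_n=qV\zeta(\lambda_n)/\zeta(z_n)$. Choose $\lambda_2>0$ with $1-e^{-z_2}<q$.

If $n\in S$, let $\lambda_{n+1}=\lambda_n\sqrt{1+1/n}$. Then $z_{n+1}<z_n$ and $c_{n+1}<c_n$. If $n\notin S$, the choice $\lambda_{n+1}=\lambda_n$ would give $c_{n+1}<c_n$. By continuity, this inequality persists for some $\lambda_{n+1}\in((1-2^{-n})\lambda_n,\lambda_n)$, which we choose.

In both cases $z_{n+1}\le z_n\sqrt{n/(n+1)}$, so $z_n\downarrow0$. By (ii) and $\prod_n(1-2^{-n})>0$, we have $\lambda_n\to\infty$, so $c_n\downarrow0$. Fact~\ref{fact:interp} gives a regular $F$ with $\lc=0$ and $qF(c_n)=1-e^{-z_n}$. Its symmetric equilibria have thresholds $c_n$ and intensities $\lambda_n$, as required.
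\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:all}]
Proposition~\ref{prop:finite} gives $(1-1/n)P_n\le\lP_n\le P_n$, so $\lP_n\to P_\infty$. Call a sequence of equilibria with $n\to\infty$ \emph{diffuse} if its largest threshold $a$ tends to $\lc$.

\step{1} By \eqref{eq:order}, every limit point $c$ of the bounded sequence $a$ satisfies $c\ge\lc$ and $c(1-qF(c)/2)\le\lc$. Under \eqref{eq:N}, every sequence is therefore diffuse.

We next show, without \eqref{eq:N}, that a sequence is diffuse if and only if $P\to P_\infty$. If it is diffuse, then $H(b_i)\to\lc$ uniformly over the agents with $w_i>0$, and Lemma~\ref{lem:id} gives $\lambda\to\lambda_\infty$. For the converse we may assume $\lc>0$, since otherwise \eqref{eq:N} holds. Then $z(a)\le\lambda$ is eventually bounded. By \eqref{eq:order} and Fact~\ref{fact:ell},
\[
c_n\ge qV\int_0^1G\dt\ge qV\int_0^1e^{-\lambda t}\,e^{\ell_t(z(a))+tz(a)}\dt.
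\]
If $z(a)$ had a positive limit point, this would give $\lc>qV\zeta(\lambda_\infty)=\lc$. Hence $z(a)\to0$ and $a\to\lc$. In particular, worst equilibria form a diffuse sequence.

\step{2} Suppose \eqref{eq:N} fails at $c$, and let $V=c/q$. Give one agent the threshold $c$ and all others the threshold $c(1-qF(c)/2)\le\lc$. This solves \eqref{eq:eqm} for every $n$. The resulting selection is constant, so it is not firmly increasing. The sequence is not diffuse, so its limit differs from $P_\infty$. Together with Step~1, this completes (i). With Proposition~\ref{prop:main}, it also gives necessity in (ii).

\step{3} Assume \eqref{eq:I} and take a diffuse sequence. We show that
\begin{equation}\label{eq:close}
a-b=o\bigl(a^2F(a)^2\bigr),\qquad F(a)-F(b)=o\bigl(aF(a)^2\bigr).
\end{equation}
Let distinct agents $i$ and $j$ have thresholds $a$ and $b$, and put $s=\sum_{k\ne i,j}x_k$. Then $s\ge P-2qF(a)\to P_\infty>0$. The function $e^{st}G_{-ij}(t)$ is nonincreasing. Chebyshev's inequality with weight $e^{-st}$ thus gives $\int_0^1tG_{-ij}\dt\le\mu(s)\int_0^1G_{-ij}\dt$. From \eqref{eq:eqm},
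\[
a-b=qV(x_i-x_j)\int_0^1tG_{-ij}\dt,\qquad a\ge qV(1-x_j)\int_0^1G_{-ij}\dt.
\]
Since $x_j\to0$ and $\limsup\mu(s)<1/2$, there is $\theta>2/q$ such that, for large $n$,
\begin{equation}\label{eq:steep}
a\bigl(F(a)-F(b)\bigr)\ge\theta(a-b).
\end{equation}

Now fix $\eps>0$. For large $n$, we have $cf_\eps(c)\le2/q$ on $(\lc,a]$. Set $a_0=a$, and set $a_{k+1}=a_k-\eps a_k^2F(a_k)^2$ as long as $a_k>\max\{b,\lc\}$. This process either stops or converges to $\lc$. Each of its steps satisfies $F(a_k)-F(a_{k+1})\le2(a_k-a_{k+1})/(qb)$. Summing,
\[
F(a)-F(b)\le\frac2{qb}\bigl(a-b+\eps a^2F(a)^2\bigr).
\]
By \eqref{eq:order}, $a/b\to1$. Combining the last display with \eqref{eq:steep} gives
\[
\limsup\frac{a-b}{a^2F(a)^2}\le\frac{2\eps/q}{\theta-2/q}.
\]
As $\theta$ does not depend on $\eps$, the last two displays prove \eqref{eq:close}.

\step{4} All $b_i$, and also $c_n$, lie in $[b,a]$. By \eqref{eq:close} and \eqref{eq:scale}, $aF(a)^2\sim c_nF(c_n)^2$ is of order $z_n/n$. Since $|(\ln\zeta)'|\le1/2$, \eqref{eq:close} gives $H(b_i)/H(c_n)=1+o(z_n/n)$, uniformly in $i$. By Lemma~\ref{lem:id}, $\zeta(\lambda)/\zeta(\lambda_n)=1+o(z_n/n)$. Comparing with \eqref{eq:shift} for small $d$ of either sign, we conclude that
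\[
\lambda=\lambda_n+o(z_n^2).
\]
Since $z_{n+1}\le z_n$, the intensity of a diffuse selection rises by $(D_n+o(1))z_n^2$ from $n$ to $n+1$. By Proposition~\ref{prop:main}, the selection is firmly increasing. Step~1 now gives (iii) and sufficiency in (ii).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:dec}]
Step~1 proves (i). The remaining steps prove (ii) by a parity argument.

\step{1} By \eqref{eq:D}, there is $\theta>2/q$ with $cf_1(c)\ge\theta$ near $\lc$. Summing over consecutive windows from $c$ down to $\lc$, as in the previous proof, gives $F(c)\ge\theta(c-\lc)/c$. Hence $\lc>0$ and $c\le\lc/(1-F(c)/\theta)$ near $\lc$. Since $\zeta(w)=1-w/2+O(w^2)$, there is $\eta>0$ with $H(c)\le\lc(1-\eta z(c))$ near $\lc$. Along any diffuse sequence, Lemma~\ref{lem:id} then gives, eventually,
\begin{equation}\label{eq:squares}
\zeta(\lambda)\le\zeta(\lambda_\infty)\Bigl(1-\frac\eta\lambda\sum_iw_i^2\Bigr).
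\end{equation}
Apply this to worst equilibria. As $\sum_iw_i^2\ge\lambda^2/n$ and $\lambda\to\lambda_\infty\in(0,\infty)$, we obtain $\liminf n(\lP_n-P_\infty)>0$. The upper bound follows from $\lP_n\le P_n<P_\infty/(1-1/n)$.

\step{2} We construct the example. Let $q=\lc=1$ and $V=1/\zeta(1/4)$. Then $\lambda_\infty=1/4$ and $\mu_0\equiv\mu(1/4)=0.479\ldots$ We specify $F$ by $F(e^{g(w)})=1-e^{-w}$, where $g$ is continuous, $g(0)=0$, and $g'$ is continuous on $(0,\infty)$ with values in a compact subset of $(0,1/2)$. Any such $F$ is regular. It has $cf(c)=e^{-w}/g'(w)$, whose lower limit at $\lc$ exceeds $2$.

For a profile $(w_i)$ with associated product $G$, let
\[
\Psi(w)\equiv\ln\Bigl(V\int_0^1G(t)e^{-\ell_t(w)}\dt\Bigr).
\]
By \eqref{eq:eqm}, the profile is an equilibrium exactly when $\Psi(w_i)=g(w_i)$ for $w_i>0$ and $\Psi(w_i)\le0$ for $w_i=0$.

Fix $\alpha\in(0,1/2-\mu_0)$. Choose $L>6$ and a $C^1$ function $B$ on $[0,\infty)$, with $0<B'<1/2$ and $B(s)=s/4$ outside $[1/L,L]$, such that
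\[
K(s)\equiv B(s)-\alpha-\mu_0s
\]
vanishes at $1$, $3$, and $5$, is positive on $(1,3)$, is negative elsewhere, and has $K'(3)=-1/4$. This is possible because $K$ starts at $-\alpha$ and may have any slope in $(-\mu_0,1/2-\mu_0)$.

For each $n$, consider the reference profile with $n-2$ entries $3u$ and two entries $5u$. Denote its associated quantities by $G^0$, $\Psi^0$, and $\lambda^0=(3n+4)u$. Let $u=u(n)>0$ solve $\Psi^0(0)=\alpha u$. The left-hand side decreases in $u$ from $\ln V>0$, and for fixed $u$ it tends to $-\infty$ with $n$. So the solution exists and tends to zero. By Fact~\ref{fact:ell}, $\ln G^0(t)=-\lambda^0t(1+O(u))$, and hence $\lambda^0=1/4+O(u)$. It follows that $nu\to1/12$ and that, for small $w$,
\[
\Psi^0(w)=\alpha u+\mu_0w+r(w),\qquad r(0)=0,\quad r'(w)=O(u+w).
\]

Fix a $C^1$ function $\omega$ with values in $[0,1]$ that equals $1$ on $[1/2,6]$ and has compact support in $(1/L,L)$. Choose an infinite set of crowd sizes such that the first $u$ is small and each subsequent $u$ is at most the cube of its predecessor. For each of them, define
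\[
g(w)=uB(w/u)+\omega(w/u)\,r(w)\qquad\text{on }[u/L,Lu].
\]
These intervals are disjoint. Elsewhere, let $g(w)=w/4$. On each interval, $g'(w)=B'(w/u)+O(u)$, so $g$ has the required properties.

For each chosen $n$, the earlier intervals lie above $u^{1/3}/L$ and the later ones below $Lu^3$. Hence, for $w=O(\sqrt u)$,
\begin{equation}\label{eq:template}
g(w)-\Psi^0(w)=uK(w/u)+O(u^2+w^2),
\end{equation}
with no error term on $[u/2,6u]$. In particular, the reference profile is an equilibrium.

\step{3} It suffices to show that, for all large chosen $n$, every equilibrium with $n+1$ agents has $\lambda>\lambda^0$. Suppose instead that, for infinitely many of them, some equilibrium $(w_i)$ with $n+1$ agents has $\Delta\equiv\lambda^0-\lambda\ge0$. By Proposition~\ref{prop:all}(i), $\lambda\to1/4$, so these equilibria are diffuse. As $\zeta(\lambda)\ge\zeta(1/4)-O(u)$, \eqref{eq:squares} gives $\sum_iw_i^2=O(u)$. Thus \eqref{eq:template} applies to every $w_i$.

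Let $W\equiv\sum_i(w_i-\lambda/(n+1))^2$. For the reference profile with a zero entry appended, the corresponding sum is $(3^2+2^2+2^2+o(1))u^2=(17+o(1))u^2$. Expanding $\ell_t$ about the mean of each profile gives, uniformly in $t$,
\[
\ln\frac{G(t)}{G^0(t)}=(1+o(1))\,t\Delta+\frac{t(1-t)}2\bigl[(1+o(1))W-(17+o(1))u^2\bigr].
\]
Now $\Psi(w)-\Psi^0(w)$ is the logarithm of the mean of $G/G^0$ under the density proportional to $G^0(t)e^{-\ell_t(w)}$. For $w=O(\sqrt u)$, this density converges uniformly to the one proportional to $e^{-t/4}$. Let $\beta\in(0,1/8)$ be the mean of $t(1-t)/2$ under the limit density, and let $T\equiv\mu_0\Delta+\beta W\ge0$. Since $T\to0$, we get, uniformly in such $w$,
\begin{equation}\label{eq:gap}
\Psi(w)-\Psi^0(w)=(1+o(1))T-(17\beta+o(1))u^2\ge-3u^2.
\end{equation}
In particular $\Psi(0)\ge\alpha u-3u^2>0$. So every $w_i$ is positive and satisfies $g(w_i)=\Psi(w_i)$.

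Outside $[1/2,6]$, the ratio $K(s)/(1+s)$ is bounded above by a negative constant. Therefore \eqref{eq:template} and \eqref{eq:gap} force $w_i\in[u/2,6u]$, and
\begin{equation}\label{eq:level}
uK(w_i/u)=(1+o(1))T-(17\beta+o(1))u^2\quad\text{uniformly in }i.
\end{equation}

\step{4} Some agent has $w_i\ge3u$. Otherwise $\Delta=u+\sum_i(3u-w_i)\ge u$, so the right-hand side of \eqref{eq:level} is at least $\mu_0\Delta/2$. Since $K(s)\le\mu_0(3-s)$ for $s\le3$, we would get $3u-w_i\ge\Delta/2$ for all $i$. Then $\Delta\ge(n+1)\Delta/2$, which is impossible.

For this agent $K(w_i/u)\le0$, so $T\le(17\beta+o(1))u^2$. Hence $\Delta$ and $W$ are $O(u^2)$. Along a subsequence, \eqref{eq:level} becomes
\[
K(w_i/u)=-(\gamma+o(1))u\quad\text{uniformly in }i,\qquad\text{for some }\gamma\in[0,17/8].
\]
So each $w_i/u$ is within $o(1)$ of $1$, $3$, or $5$. Their mean tends to $3$ and $W=O(u^2)$, so only boundedly many are near $1$ or $5$. Since $K'(3)=-1/4$, the others equal $3+(4\gamma+o(1))u$. Summing, and using $nu\to1/12$, we find an integer $k$ with
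\[
\lambda/u=3(n+1)+2k+\gamma/3+o(1).
\]
But $\lambda/u=3n+4-\Delta/u=3n+4+o(1)$. Thus $\gamma/3$ is an odd integer, contradicting $0\le\gamma/3\le17/24$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:best}]
Let $h(p)\equiv\int_0^1(1-p)^t\dt=\zeta(-\ln(1-p))$. This function is concave and decreasing, with $h(0)=1$ and $h(\rho)=1/2$. Hence $h(\rho p)\ge1-p/2$ for $p\in[0,1]$.

Take an equilibrium with $m$ agents and probability of success $P$. If $qV\int_0^1G\dt\le\lc$, it remains an equilibrium when we add agents who never search. Then $\uP_n\ge P$ for all $n\ge m$. Otherwise, because $G$ is convex with $G(0)=1$ and $G(1)=1-P$,
\[
h(P_\infty)=\frac{\lc}{qV}<\int_0^1G\dt\le1-\frac P2\le h(\rho P).
\]
Then $\liminf\uP_n\ge P_\infty>\rho P$. This proves the bound.

For sharpness, let $q=V=1$ and $\lc=1/2$, so that $P_\infty=\rho$. Fix $x\in(0,1)$. For small $y>0$, set
\[
a=\int_0^1(1-yt)^{m-1}\dt,\qquad b=\int_0^1(1-xt)(1-yt)^{m-2}\dt.
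\]
As $y\to0$, we have $a\to1$ and $b\to1-x/2$. So for small $y$, we have $1/2<b<a$ and $y<x$, and the points $(b,y)$ and $(a,x)$ lie strictly below the line $c\mapsto2c-1$. Choose a regular $F$ through these points that stays strictly below this line for $c>1/2$.

Then $F(c)<\min\{2c-1,1\}\le2-1/c$ for $c>1/2$, which is \eqref{eq:N}. By Proposition~\ref{prop:all}, $\uP_n\to\rho$. On the other hand, $(a,b,\dots,b)$ is an equilibrium with $m$ agents, so $\uP_m\ge x$. Letting $x\to1$ shows that $\rho$ cannot be increased.
\end{proof}

\end{document}
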